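\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\sd{\operatorname{\mathbf{sd}}}
\newcommand\SD{\operatorname{SD}}
\newcommand\res{\operatorname{res}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\diag{\operatorname{diag}}
\newcommand\myRe{\operatorname{Re}}
\newcommand\myIm{\operatorname{Im}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\al{\alpha}
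\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\be{\mathbf{e}}
\newcommand\bff{\mathbf{f}}
\newcommand\bk{\mathbf{k}}
\newcommand\by{\mathbf{y}}
\newcommand\rt{\mathrm{t}}

\begin{document}

\title[Energy-dependent equations without positivity]{Inverse spectral problems for energy-dependent Sturm--Liouville equations without the positivity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Dirichlet spectral data of the equation $-y''+qy+2\la py=\la^2y$ for all real $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$. Non-real and multiple eigenvalues and norming constants of either sign are allowed. Every conjugation-symmetric set of data with the natural asymptotics belongs to exactly one real equation, provided that $q$ may have finitely many poles $\nu(\nu+1)/(x-a)^2$ with suitable matching conditions. The poles and their orders are determined by an interpolation problem formed from the data. We bound the orders sharply and show that arbitrarily small changes of finitely many norming constants remove all poles. For complex data the existence statement is false.
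\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of the potentials in the energy-dependent Sturm--Liouville equation
\begin{equation}\label{eq:main}
 -y''+qy+2\la py=\la^2y
\end{equation}
on $(0,1)$ from the eigenvalues and norming constants for the boundary conditions
\begin{equation}\label{eq:bc}
 y(0)=y(1)=0.
\end{equation}
The potentials $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$ are real. Equations of this form come, for instance, from the Klein--Gordon equation. Although the coefficients are real, the problem can have non-real and multiple eigenvalues, because its linearization is in general self-adjoint only in a Pontryagin space~\cite{P1}.

Solvability conditions for the inverse problem, with smoother potentials and Robin boundary conditions, go back to Gasymov and Guseinov~\cite{GG}. Hryniv and Pronska~\cite{HP} solved the problem for \eqref{eq:main}--\eqref{eq:bc} under the following assumption:
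\begin{itemize}
\item[(A)] the Dirichlet operator $-d^2/dx^2+q$ is positive.
\end{itemize}
Then the eigenvalues are real and simple, the norming constants are positive, and the data are otherwise restricted only by their asymptotics. The corresponding two-spectra problem is treated in~\cite{P2}. Without~(A), and even for complex potentials, uniqueness theorems and reconstruction procedures are due to Buterin and Yurko~\cite{BY} and, at the present regularity, to Bondarenko and Gaidel~\cite{BG}. The latter paper also proves local solvability and stability. Its sufficient conditions for global solvability require that a linear equation in a space of sequences be uniquely solvable for every $x$.

Our aim is to remove (A) and to find out what \emph{every} set of data with the right symmetry and asymptotics corresponds to. One might expect that each such set comes from some real $p\in L_2$ and $q\in W_2^{-1}$. This is false (Example~\ref{ex:one}), but it fails in only one way: $q$ may acquire finitely many poles $\nu(\nu+1)/(x-a)^2$ with integer $\nu$. Once these are admitted, the spectral map is a bijection and no solvability hypothesis remains (Theorem~\ref{thm:main}). We then locate the poles directly from the data, which characterizes the spectral data of the pole-free equations (Theorem~\ref{thm:poles}). Finally, we show that every spectrum and every distribution of signs allowed by the symmetry and the asymptotics occurs without poles, and we find the largest order of a pole compatible with them (Theorem~\ref{thm:types}).

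Several ideas used here have a history. Singularities at interior points are a known feature of indefinite inverse problems; see Krein and Langer~\cite{KL}, and Kaltenb\"ack and Woracek~\cite{KW} for general indefinite canonical systems. Poles $\nu(\nu+1)/(x-a)^2$ and their behaviour under Darboux transformations are classical for meromorphic Schr\"odinger potentials~\cite{DG}. Grinevich and Novikov~\cite{GN} related them to indefinite metrics, and Kostenko, Sakhnovich and Teschl~\cite{KST} studied commutation at a singular endpoint. Our main tool is a version of the generalized B\"acklund--Darboux transformation of A.~Sakhnovich~\cite{S}. The interpolation problem in Theorem~\ref{thm:poles} is a homogeneous relative of the coupling problem of Eckhardt and Teschl~\cite{ET}, and definitizing polynomials are borrowed from Langer~\cite{La}. The existence theorem of~\cite{HP} is the starting point of our construction.

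Section~\ref{sec:pre} contains the definitions and the main results. Solutions near a pole are studied in Section~\ref{sec:pole}, Darboux transformations in Section~\ref{sec:Darboux}, and the direct problem in Section~\ref{sec:direct}. Sections~\ref{sec:exist}, \ref{sec:uniq} and~\ref{sec:reg} deal with existence, uniqueness and regularity of the reconstructed equation. The last section gives the algorithm and a counterexample for complex data.

\emph{Notations.} We write $\bZ^*=\bZ\setminus\{0\}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The real functions in $L_2$ form the space $L_{2,\bR}$. The superscript $\rt$ denotes transposition and a dot the derivative in $\la$. In asymptotic formulae, $\ell_2$ stands for a square summable sequence. An analytic function of $\la$ is called real if it is real for real $\la$.

\section{Preliminaries and main results}\label{sec:pre}

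Consider an interval on which $q=r'+r^2+g$ with $r\in L_{2,\bR}$ and a real $g\in L_1$. Following~\cite{SS}, we set $u^{[1]}=u'-ru$ and understand \eqref{eq:main} as the system
\begin{equation}\label{eq:sys}
 u'=ru+u^{[1]},\qquad (u^{[1]})'=(g+2\la p-\la^2)u-ru^{[1]}.
\end{equation}
Two possible choices of $r$ differ by an absolutely continuous function, so the Wronskian $W(u,v)=uv^{[1]}-u^{[1]}v$ does not depend on the choice. A solution $u(x,\la)$ is called entire, analytic or real if $u$ and $u^{[1]}$ have this property in $\la$.

Next we introduce poles. For $s\in\bZ$ put
\[
 \psi_s(z)=\sum_{k\ge0}\frac{(-z^2/4)^k}{k!\,(s+\frac12)_k},
\]
where $(\cdot)_k$ is the rising factorial. Then $x^s\psi_s(\la x)$ solves $-u''+s(s-1)x^{-2}u=\la^2u$. A real entire solution $u$ of \eqref{eq:main} on a punctured neighbourhood of $a$ has \emph{exponent} $s$ at $a$ if
\begin{equation}\label{eq:exp}
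 x^{-s}u(a+x,z/x)\to\psi_s(z)\quad\text{as }x\to0,\text{ locally uniformly in }z\in\bC.
\end{equation}

\begin{definition}\label{def:order}
Let $\nu\ge0$ be an integer. Equation \eqref{eq:main} has \emph{order} $\nu$ at $a$ if, for some neighbourhood $U$ of $a$, we have $p\in L_{2,\bR}(U)$ and
\[
 q=\frac{\nu(\nu+1)}{(x-a)^2}+r'\quad\text{on }U\setminus\{a\},\qquad r\in L_{2,\bR}(U).
\]
A \emph{standard pair} at $a$ is a pair $(\vp,\theta)$ of real entire solutions with exponents $\nu+1$ and $-\nu$. It defines a \emph{matching condition}: a solution must equal $c_1\vp+c_2\theta$ with the same constants on both sides of $a$.
\end{definition}

By Proposition~\ref{pro:pairs} below, the matching conditions at $a$ always form a family with $2\nu+1$ real parameters. For $\nu=0$ the parameter is the strength of a delta-function in $q$. For $p=r=0$, one of the matching conditions is meromorphic continuation in $x$.

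\begin{definition}
A \emph{pencil} $T$ consists of finitely many distinct \emph{poles} $a_j\in(0,1)$ of integer orders $\nu_j\ge1$, potentials
\[
 p\in L_{2,\bR}(0,1),\qquad q=\sum_j\frac{\nu_j(\nu_j+1)}{(x-a_j)^2}+r'\ \text{ off the poles},\qquad r\in L_{2,\bR}(0,1),
\]
and a matching condition at each pole. The set of all pencils is denoted by $\cT$. A pencil without poles is called \emph{regular}.
\end{definition}

Thus the regular pencils are the problems \eqref{eq:main}--\eqref{eq:bc} with arbitrary real $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$. Solutions for a pencil are always required to satisfy the matching conditions. The Wronskian of two such solutions with the same $\la$ is constant on $[0,1]$; see \eqref{eq:Wr}.

Let $S$ and $C$ be the solutions with $S(0)=C^{[1]}(0)=0$ and $S^{[1]}(0)=C(0)=1$, and put
\[
 \Delta(\la)=S(1,\la),\qquad M(\la)=C(1,\la)/\Delta(\la).
\]
The \emph{eigenvalues} of $T$ are the zeros of $\Delta$, with their multiplicities. Since $W(C,S)=1$, an eigenvalue of multiplicity $m$ is a pole of the Weyl function $M$ of order exactly $m$. Another choice of $r$ changes $M$ by a constant.

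\begin{definition}
The \emph{spectral data} $\sd(T)$ consist of the eigenvalues of $T$ and the principal parts of $M$ at them.
\end{definition}

At a simple eigenvalue $\la_n$ the principal part is $M_n/(\la-\la_n)$, where
\begin{equation}\label{eq:Mn}
 1/M_n=W(\dot S,S)(1,\la_n).
\end{equation}
Off the poles we have $W(\dot S,S)'=2(\la-p)S^2$. So for a regular pencil and $\la_n\ne0$, the number
\[
 \al_n:=\frac{\la_n}{M_n}=2\la_n\int_0^1(\la_n-p)S^2(x,\la_n)\,dx
\]
is the norming constant of~\cite{HP}. We call $\la_n/M_n$ the norming constant for all pencils. Principal parts are the usual substitute at multiple eigenvalues~\cite{BY,BG}.

\begin{definition}
An element of $\SD$ is a set of complex numbers with finite multiplicities, together with a principal part of order exactly $m$ at each number of multiplicity $m$, such that
\begin{enumerate}
\item[(i)] the numbers, repeated by multiplicity, can be listed as $\la_n=\pi n+h+\ell_2$, $n\in\bZ^*$, with some $h\in\bR$;
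\item[(ii)] for large $|n|$ the residues satisfy $M_n/(\pi n)=1+\ell_2$;
\item[(iii)] the collection is invariant under complex conjugation.
\end{enumerate}
\end{definition}

For large $|n|$ the numbers $\la_n$ are real and simple. Given $\sd\in\SD$, we let $M$ be any meromorphic function with exactly these principal parts; the choice will not matter. For $c\in\bR$, let $\kappa(c)$ be the number of negative squares of the quadratic form
\[
 f\mapsto\sum_{|z|<R}\res_{\la=z}\,(\la-c)f^2(\la)M(\la)
\]
on real polynomials. For large $R$ it does not depend on $R$. We set $\kappa=\min_c\kappa(c)$. If all $\la_n$ are simple, then $\kappa(c)$ is the number of non-real conjugate pairs plus the number of real $\la_n$ with $(\la_n-c)M_n<0$.

\begin{theorem}\label{thm:main}
The map $T\mapsto\sd(T)$ is a bijection of $\cT$ onto $\SD$. The orders of the poles of $T$ satisfy $\sum_j\nu_j\le\kappa$.
\end{theorem}

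The data considered in \cite{HP} have $\kappa(0)=0$, so there are no poles in that case.

To locate the poles in general, we note that $\Delta$ is determined by the data up to a constant factor, which is immaterial here; see \eqref{eq:prod}. For $a\in(0,1)$, let $\cN_a$ be the space of pairs $(G,H)$ of entire functions such that $GM-H/\Delta$ is entire and
\[
 G(\la)=O\bigl(|\la|^{-2}e^{a|\myIm\la|}\bigr),\qquad H(\la)=O\bigl(|\la|^{-2}e^{(1-a)|\myIm\la|}\bigr),\qquad\la\to\infty.
\]
For a simple spectrum the first requirement reads $H(\la_n)=M_n\dot\Delta(\la_n)G(\la_n)$, $n\in\bZ^*$.

\begin{theorem}\label{thm:poles}
The order of a pencil at any point $a\in(0,1)$ equals $\dim\cN_a$. Hence a collection is the spectral data of \eqref{eq:main}--\eqref{eq:bc} with real $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$ if and only if it belongs to $\SD$ and $\cN_a=\{0\}$ for all $a\in(0,1)$.
\end{theorem}

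Our last theorem measures how restrictive this condition is. The \emph{type} of $\sd\in\SD$ consists of the numbers $\la_n$ with their multiplicities, and of the signs of the leading coefficients of the principal parts at the real $\la_n$. A non-zero real polynomial $\Pi$ is \emph{definitizing} if all poles of $\Pi M$ are real and simple and have positive residues. Such polynomials exist and have odd degree by (ii). Let $2\mu+1$ be their least degree. The number $\mu$ depends only on the type.

\begin{theorem}\label{thm:types}
\textup{(i)} Every $\sd\in\SD$ becomes the spectral data of a regular pencil after suitable arbitrarily small changes of at most $\kappa$ norming constants, all eigenvalues being kept.

\textup{(ii)} The largest order at a point among the pencils of a given type is exactly $\mu$. In particular, all data of a given type belong to regular pencils if and only if some polynomial $\la-c$ is definitizing.
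\end{theorem}

\begin{corollary}
A set with multiplicities is the spectrum of \eqref{eq:main}--\eqref{eq:bc} for some real $p\in L_2(0,1)$ and $q\in W_2^{-1}(0,1)$ if and only if it is symmetric about $\bR$ and can be listed as $\pi n+h+\ell_2$, $n\in\bZ^*$, with $h\in\bR$. The signs at the real eigenvalues can be prescribed freely, subject only to $\sgn M_n=\sgn n$ for large $|n|$.
\end{corollary}

Suppose that the spectrum is simple, has $k$ non-real pairs, and $\la_nM_n>0$ for all real $\la_n$. Then $\mu=\kappa=k$. So the bound in Theorem~\ref{thm:main} is attained for every value of $\kappa$.

\section{Solutions near a pole}\label{sec:pole}

In this section the equation has order $\nu$ at $a=0$, and quasi-derivatives are formed with the function $r$ of Definition~\ref{def:order}. We use Hardy's inequalities: if $f\in L_2(0,\delta)$, then $x^{-1}\int_0^x|f|$ and $\int_x^\delta t^{-1}|f(t)|\,dt$ belong to $L_2(0,\delta)$.

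\begin{lemma}\label{lem:frob}
For real $\la$, every non-trivial real solution is, on either side of $0$ and close to it, a constant multiple of $x^se(x)$, where $s\in\{\nu+1,-\nu\}$, $e\in W_2^1$ and $e(0)=1$.
\end{lemma}

\begin{proof}
We work on $(0,\delta)$ and absorb $2\la p-\la^2$ into $r'$. Let $s=\nu+1$. The function $y=x^s\exp\int_0^xw$ is a solution if $w'+2sw/x+w^2=r'$, and hence if
\[
 w(x)=r(x)-x^{-2s}\int_0^xt^{2s}\bigl(2s\,r(t)/t+w^2(t)\bigr)\,dt.
\]
The terms containing $r$ are in $L_2$ by Hardy's inequality. The quadratic term has Lipschitz constant at most $2R\sqrt\delta$ on the ball of radius $R$ in $L_{2,\bR}(0,\delta)$. For small $\delta$ the contraction principle therefore gives a solution $y=x^{\nu+1}e$.

With $f=e^{-2}$, integration by parts shows that a second solution is
\[
 (2\nu+1)\,y\int_x^\delta y^{-2}=x^{-\nu}e\Bigl(f-cx^{2\nu+1}+x^{2\nu+1}\int_x^\delta t^{-2\nu-1}f'(t)\,dt\Bigr)
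\]
for some constant $c$. The last term in brackets tends to $0$ as $x\to0$. Its derivative is bounded by $|f'|+(2\nu+1)\int_x^\delta t^{-1}|f'|\,dt\in L_2$. Taking linear combinations completes the proof.
\end{proof}

\begin{lemma}\label{lem:der}
Let $u$ have exponent $s\in\{\nu+1,-\nu\}$ and let $\la_0\in\bC$. Then, as $x\to0$,
\begin{equation}\label{eq:scal}
 x^{-s}u(x,\la_0+z/x)\to\psi_s(z),\qquad x^{1-s}u^{[1]}(x,\la_0+z/x)\to s\psi_s(z)+z\psi_s'(z)
\end{equation}
locally uniformly in $z$.
\end{lemma}

\begin{proof}
Since $\la_0+z/x=(z+\la_0x)/x$, the validity of each limit does not depend on $\la_0$. Take $\la_0=0$. The function $u_\ve(t)=\ve^{-s}u(\ve t,z/\ve)$, $1\le t\le2$, solves an equation of the same form with parameter $z$ and coefficients $\ve p(\ve t)$ and $\ve r(\ve t)$. These tend to $0$ in $L_2(1,2)$. So the fundamental system normalized at $t=1$ converges, uniformly for bounded $z$, to that of the equation with $p=r=0$. By \eqref{eq:exp}, $u_\ve(t)\to t^s\psi_s(zt)$ uniformly. The two limiting fundamental solutions are linearly independent in $C[1,2]$, and therefore the Cauchy data of $u_\ve$ at $t=1$ converge as well.
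\end{proof}

Evaluating \eqref{eq:scal} and its $z$-derivative at $z=0$, we get, for fixed $\la$,
\begin{equation}\label{eq:fixed}
 u=x^s(1+o(1)),\quad u^{[1]}=x^{s-1}(s+o(1)),\quad \dot u=o(x^{s+1}),\quad\dot u^{[1]}=o(x^s).
\end{equation}
In particular, on both sides of $0$ every standard pair satisfies
\begin{equation}\label{eq:Wr}
 W(\theta,\vp)=2\nu+1.
\end{equation}

\begin{proposition}\label{pro:pairs}
Standard pairs exist. The solution $\vp$ is unique. The solution $\theta$ is unique up to adding $P_\pm(\la)\vp$ for $\pm x>0$, where $P_\pm$ are arbitrary real polynomials of degree at most $2\nu$. For $\nu=0$, the matching conditions are exactly those obtained by extending $q$ to a real element of $W_2^{-1}(U)$.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed}, two solutions of exponent $\nu+1$ have zero Wronskian and their ratio tends to $1$. So they coincide. By \eqref{eq:Wr}, two solutions of exponent $-\nu$ differ on either side by $P(\la)\vp$ with a real entire $P$. Adding $P\vp$ preserves \eqref{eq:exp} if and only if $x^{2\nu+1}P(z/x)\to0$ locally uniformly. This means that $P$ is a polynomial of degree at most $2\nu$.

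Let $\nu=0$, and let $\vp$, $\theta$ solve \eqref{eq:sys} on $U$ with Cauchy data $(0,1)$, $(1,0)$ at $0$. Rescaling as in Lemma~\ref{lem:der}, now for $0\le t\le1$, shows that they form a standard pair. Adding constant multiples $P_\pm\vp$ to $\theta$ amounts to replacing $r$ by $r+P_\pm$ for $\pm x>0$. This proves the last claim. Existence for $\nu\ge1$ is proved at the end of the next section and is not used before.
\end{proof}

\section{Darboux transformations}\label{sec:Darboux}

We first work on a compact interval on which \eqref{eq:sys} holds. With $\hat u=u^{[1]}-i\la u$ and $\sigma=p-ir$, the system becomes linear in $\la$:
\begin{equation}\label{eq:lin}
 u'=(r+i\la)u+\hat u,\qquad\hat u'=(g+2\la\sigma)u-(r+i\la)\hat u.
\end{equation}
Conversely, \eqref{eq:lin} with any complex $r,\sigma\in L_2$ and $g\in L_1$ implies \eqref{eq:main} with
\begin{equation}\label{eq:back}
 p=\sigma+ir,\qquad q+p^2=r'+g+\sigma^2+2i\sigma r.
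\end{equation}
For solutions $u$ and $v$ with parameters $\la\ne\la'$ we put
\[
 k(u,v)=\frac{u\hat v-\hat uv}{\la-\la'}=\frac{W(u,v)}{\la-\la'}+iuv.
\]

A \emph{seed} consists of a real $N\times N$ matrix $\Lambda$, a real vector solution $\by$ of \eqref{eq:sys} with $\la$ replaced by $\Lambda$, and a real symmetric matrix function $\Omega$ such that
\begin{equation}\label{eq:Om}
 \Omega'=\Lambda\by\by^\rt+\by\by^\rt\Lambda^\rt-2p\,\by\by^\rt,\qquad
 \Lambda\Omega-\Omega\Lambda^\rt=\by(\by^{[1]})^\rt-\by^{[1]}\by^\rt.
\end{equation}
Given the first relation, both sides of the second have the same derivative, so it suffices to impose the second at one point. We set
\[
 \hat\by=\by^{[1]}-i\Lambda\by,\qquad Z=\Omega+i\by\by^\rt,\qquad\tau=\det Z=|\tau|e^{i\om}.
\]
For a solution $u$ whose parameter $\la$ is not an eigenvalue of $\Lambda$, define
\begin{equation}\label{eq:DT}
 \bk_u=(\la-\Lambda)^{-1}(u\hat\by-\hat u\by),\qquad\tilde u=e^{i\om}\bigl(u-\by^\rt Z^{-1}\bk_u\bigr).
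\end{equation}
Finally, let $Y_u=(u,u^{[1]}/\la)^\rt$.

\begin{lemma}\label{lem:DT}
Assume that $\tau$ has no zeros on the interval, so that $\om$ and $\log|\tau|$ belong to $W_2^1$.
\begin{enumerate}
\item[(a)] The function $\tilde u$ solves \eqref{eq:main} with the real potentials given by
\begin{equation}\label{eq:pq}
 \tilde p=p-\om',\qquad\tilde q+\tilde p^2=q+p^2-(\log|\tau|)''.
\end{equation}
It is real if $\la$ and $u$ are real.
\item[(b)] We have $k(\tilde u,\tilde v)=k(u,v)-\bk_u^\rt Z^{-1}\bk_v$ for different parameters, and $W(\tilde u,\tilde v)=W(u,v)$ for equal ones.
\item[(c)] For fixed $x$, $Y_{\tilde u}=(e^{\om J}+O(1/\la))Y_u$ as $\la\to\infty$, with a matrix rational in $\la$.
\item[(d)] At a point where $\by=0$ we have, with a sign $\ve$ and a constant $c$ independent of $\la$,
\[
 \tilde u=\ve u,\qquad\tilde u^{[1]}=\ve\bigl(u^{[1]}-\bigl[(\by^{[1]})^\rt\Omega^{-1}(\la-\Lambda)^{-1}\by^{[1]}+c\bigr]u\bigr).
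\]
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{eq:lin} and \eqref{eq:Om} we get
\begin{gather*}
 Z'=-2\sigma\by\by^\rt+i(\hat\by\by^\rt+\by\hat\by^\rt),\qquad \Lambda Z-Z\Lambda^\rt=\by\hat\by^\rt-\hat\by\by^\rt,\\
 \bk_u'=-2\sigma u\by+i(u\hat\by+\hat u\by).
\end{gather*}
Put $\bff=Z^{-1}\by$, $\be=Z^{-1}\hat\by$, $\beta=\by^\rt\bff$, $\gamma=\by^\rt\be$, $\chi=\hat\by^\rt\be$, and
\[
 \rho=1-2i\beta,\qquad r_1=r+2\sigma\beta,\qquad g_1=g+4\sigma\gamma-2i\chi.
\]
The identities
\begin{equation}\label{eq:comm}
 Z^{-1}\Lambda=\Lambda^\rt Z^{-1}+\bff\be^\rt-\be\bff^\rt,\qquad\Lambda\bk_u=\la\bk_u-u\hat\by+\hat u\by
\end{equation}
give first
\[
 \bff'=(r_1+i\Lambda^\rt)\bff+\rho\be,\qquad\be'=(g_1+2\sigma\Lambda^\rt)\bff-(r_1+i\Lambda^\rt)\be,
\]
and then, for $u_1=u-\bff^\rt\bk_u$ and $u_2=\hat u-\be^\rt\bk_u$,
\[
 u_1'=(r_1+i\la)u_1+\rho u_2,\qquad u_2'=(g_1+2\la\sigma)u_1-(r_1+i\la)u_2.
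\]
Now $\rho=\det(Z-2i\by\by^\rt)/\tau=\bar\tau/\tau=e^{-2i\om}$. Hence $\tilde u=e^{i\om}u_1$ and $e^{-i\om}u_2$ satisfy \eqref{eq:lin} with $\tilde r=r_1+i\om'$, $\tilde\sigma=\rho\sigma$ and $\tilde g=\rho g_1$. By \eqref{eq:back}, $\tilde p=p-\om'$.

Next, $\tau'/\tau=-2\sigma\beta+2i\gamma$, so $\tilde r=r+2i\gamma-(\log|\tau|)'$. With $\beta_1=\bff^\rt\Lambda\by$ we have
\[
 \rho\om'=\beta'=(r+r_1)\beta+(1+\rho)\gamma+2i\beta_1,\qquad\gamma'=\chi+g_1\beta-2\sigma\beta\gamma+2\sigma\beta_1.
\]
Substitution gives $2i\gamma'+\tilde g+\tilde\sigma^2+2i\tilde\sigma\tilde r=g+\sigma^2+2i\sigma r$, and \eqref{eq:pq} follows from \eqref{eq:back}. Reality of $\tilde u$ follows from row operations:
\[
 |\tau|\tilde u=\det\begin{pmatrix}Z&\bk_u\\ \by^\rt&u\end{pmatrix}
 =\det\begin{pmatrix}\Omega&(\la-\Lambda)^{-1}(u\by^{[1]}-u^{[1]}\by)\\ \by^\rt&u\end{pmatrix}.
\]

The function $\tilde r$ differs from a real primitive of $\tilde q$ by an absolutely continuous function. Therefore
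\begin{equation}\label{eq:second}
 \tilde u^{[1]}-i\la\tilde u=e^{-i\om}u_2+d(x)\tilde u
\end{equation}
with $d$ independent of $\la$. By \eqref{eq:comm},
\[
 u_1v_2-u_2v_1=u\hat v-\hat uv-(\la-\la')\bk_u^\rt Z^{-1}\bk_v,
\]
which gives (b). For (c), insert $\bk_u=-\by\hat u/\la+O(|Y_u|/|\la|)$ and $e^{i\om}\beta=\sin\om$ in \eqref{eq:DT} and \eqref{eq:second}. Putting $\by=0$ in the same two formulae gives (d).
\end{proof}

We need the case $N=1$ in more detail. Let $y(x,\la)$ be a real solution, analytic near $\la_0\in\bR$, with $y_0=y(\cdot,\la_0)$ non-trivial. Put
\[
 \zeta=\lim_{\la\to\la_0}k(y,y_0)=W(\dot y,y)|_{\la=\la_0}+iy_0^2.
\]
Then $(\myRe\zeta)'=2(\la_0-p)y_0^2$, so $(\la_0,y_0,\myRe\zeta)$ is a seed with $\tau=\zeta$. We call
\begin{equation}\label{eq:elem}
 \tilde u=\frac{\zeta u-y_0k(u,y_0)}{|\zeta|}
\end{equation}
the \emph{elementary transformation generated by $y$} at $\la_0$. It depends only on $y$ modulo $(\la-\la_0)^2$. It does not change if $y$ is multiplied by a real analytic function of $\la$ that is non-zero at $\la_0$.

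\begin{lemma}\label{lem:inv}
Let $v$ be a real solution, analytic near $\la_0$, with $W(v,y)=1$. Then $y^*=-(\la-\la_0)\tilde v$ is analytic near $\la_0$, with $y_0^*=y_0/|\zeta|$ and $\zeta^*=-1/\zeta$. The elementary transformation generated by $y^*$ restores the original equation and maps $\tilde u$ to $-u$.
\end{lemma}

\begin{proof}
As $\la\to\la_0$ we have $(\la-\la_0)k(v,y_0)\to1$, which gives $y_0^*$. Lemma~\ref{lem:DT}(b) then yields $k(\tilde u,y_0^*)=k(u,y_0)/\zeta$. Taking $u=-(\la-\la_0)v$ and letting $\la\to\la_0$ gives $\zeta^*$. It remains to substitute in \eqref{eq:pq} and \eqref{eq:elem}.
\end{proof}

Now we let the transformations act across a singular point. By an \emph{equation with matching} near $a$ we mean an equation on a punctured neighbourhood of $a$, together with a two-dimensional space $\cS_\la$ of its solutions for all but finitely many $\la$. It has \emph{order} $\nu$ if the equation has order $\nu$ and a standard pair spans $\cS_\la$ for all but finitely many $\la$. A transformation with $\tau\ne0$ on the punctured neighbourhood produces a new equation with matching, namely $\tilde\cS_\la=\{\tilde u\mid u\in\cS_\la\}$.

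\begin{proposition}\label{pro:local}
Let an equation with matching have order $\nu$ at $0$, with standard pair $(\vp,\theta)$. Let $y=A(\la)\vp+B(\la)\theta$, where $A$ and $B$ are real, analytic near $\la_0$, and not both zero there. Then the transformation generated by $y$ gives an equation with matching of order
\[
 \tilde\nu=\begin{cases}\nu+1&\text{if }B(\la_0)=\dot B(\la_0)=0,\\ \nu-1&\text{if }B(\la_0)\ne0\text{ and }\nu\ge1,\\ \nu&\text{otherwise.}\end{cases}
\]
Moreover, $\zeta=x^{\tilde\nu(\tilde\nu+1)-\nu(\nu+1)}\zeta_1$, where $\zeta_1\in W_2^1$ near $0$ and $\zeta_1(0)\ne0$. In the second case, the first element of the new standard pair is $(\la-\la_0)\tilde\vp/(2\nu+1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:pq}, the claim about $\zeta$ implies that the new coefficients have order $\tilde\nu$, because $p^2-\tilde p^2$ is integrable. So we have to prove that claim and to find a standard pair in $\tilde\cS_\la$.

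\underline{Step~1.} In the first case we may take $y=\vp$. In the second we may take $y=\theta+(c_0+c_1\la)\vp$, which by Proposition~\ref{pro:pairs} can serve as $\theta$. So in both cases $y$ is a member of the standard pair and has an exponent $s\ne0$. By Lemma~\ref{lem:frob}, $y_0=x^se$ with $e\in W_2^1$ and $e(0)=1$.

Write $\zeta=y_0^2(\eta+i)$ and $f=2(\la_0-p)$, and consider $x>0$; the other side is similar. If $s>0$, then $\zeta\to0$ by \eqref{eq:fixed}, whence $|\eta|\le c\int_0^x|f|$. If $s<0$, integration from $\delta$ gives $|\eta|\le cx\bigl(1+\int_x^\delta t^{-1}|f|\,dt\bigr)$. In both cases $\eta\to0$ and $\eta/x\in L_2$. Since $\eta'=f-2(s/x+e'/e)\eta$, we get $\eta\in W_2^1$. This proves the claim about $\zeta$, because $\tilde\nu(\tilde\nu+1)-\nu(\nu+1)=2s$.

\underline{Step~2.} In the same two cases, \eqref{eq:elem} reads
\[
 (\la-\la_0)\tilde u=(1+\eta^2)^{-1/2}\bigl((\la-\la_0)\eta u+u^{[1]}-uy_0^{[1]}/y_0\bigr).
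\]
Let $u$ have exponent $t\in\{s,1-s\}$ and put $\la=\la_0+z/x$. By Lemma~\ref{lem:der},
\[
 x^{1-t}(\la-\la_0)\tilde u\to(t-s)\psi_t+z\psi_t'=
 \begin{cases}-z^2\psi_{s+1}/(2s+1),&t=s,\\ (1-2s)\psi_{-s},&t=1-s.\end{cases}
\]
The last equality follows by comparing power series. The solution $\tilde y$ is entire and vanishes at $\la_0$. Hence $-(2s+1)\tilde y/(\la-\la_0)$ is entire and has exponent $s+1$; convergence near $z=0$ follows from the maximum principle. If $u$ is the other member of the standard pair, then $(\la-\la_0)\tilde u/(1-2s)$ is entire and has exponent $-s$. These two solutions form the required pair.

\underline{Step~3.} If $\nu=0$ and $B(\la_0)\ne0$, then $\myIm\zeta(0)\ne0$, and Lemma~\ref{lem:DT} applies on a full neighbourhood of $0$.

In the only remaining case we may take $y=\vp+c(\la-\la_0)\theta/(2\nu+1)$ with $c\ne0$. Then $\zeta-c$ is the function $\zeta$ of the first case, so $\zeta\in W_2^1$ and $\zeta(0)=c$. For $u$ of exponent $t$ and $\la=\la_0+z/x$, Lemma~\ref{lem:der} gives $y_0k(u,y_0)=O(|x|^{t+2\nu+2})$. Thus $x^{-t}\tilde u\to(\sgn c)\psi_t$ locally uniformly in $z\ne0$. The solution $\tilde\vp$ is entire and equals $cy_0/|\zeta|$ at $\la_0$. The solution $\tilde\theta$ has a simple pole at $\la_0$ with residue $-(2\nu+1)y_0/|\zeta|$. Therefore
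\[
 (\sgn c)\,\tilde\vp,\qquad(\sgn c)\Bigl(\tilde\theta+\frac{2\nu+1}{c(\la-\la_0)}\tilde\vp\Bigr)
\]
are entire and form a standard pair.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pro:pairs}]
We use induction on $\nu\ge1$. By Lemma~\ref{lem:frob} we can choose, on each side of $0$, a real entire solution $y$ with $y(x,0)=x^{-\nu}e(x)$. Apply the transformation it generates at $\la_0=0$. For $s<0$, Step~1 used only this form of $y_0$. So the new equation has order $\nu-1$ and possesses a standard pair $(\vp_1,\theta_1)$. The inverse transformation has $y_0^*=x^\nu(1+o(1))$ and $\zeta^*\to0$. Hence $y_0^*=\vp_1(\cdot,0)$, and its seed is the one generated by $\vp_1$. The first case of Proposition~\ref{pro:local} now gives a standard pair for the original equation.
\end{proof}

\section{The direct problem}\label{sec:direct}

Let $\cR_d$ be the class of functions that are analytic for large $|\la|$ and have the form
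\[
 \int_{-d}^dK(t)e^{i\la t}\,dt+O\bigl(|\la|^{-1}e^{d|\myIm\la|}\bigr),\qquad K\in L_2(-d,d).
\]
This class is invariant under differentiation, and $\cR_d\cR_{d'}$ and $e^{\pm i\la d}\cR_{d'}$ are contained in $\cR_{d+d'}$. Its elements are $o(e^{d|\myIm\la|})$ as $\la\to\infty$. By the Plancherel--P\'olya inequality, they are square summable along any sequence $\pi n+O(1)$.

Fix $T\in\cT$. For $a\in(0,1)$, let $\vp_a$ be the first element of a standard pair at $a$, continued as a solution to $[0,1]$.

\begin{lemma}\label{lem:asy}
Let $x_1$ and $x_2=x_1+d>x_1$ be points of $[0,1]$ that are not poles. Then $Y_u(x_2)=\cU(\la)Y_u(x_1)$ for all solutions $u$, where $\det\cU=1$ and, entrywise,
\begin{equation}\label{eq:U}
 \cU(\la)-\exp\Bigl[\Bigl(\la d-\int_{x_1}^{x_2}p\Bigr)J\Bigr]\in\cR_d.
\end{equation}
If $T$ has order $\nu\ge0$ at $a$, then for $x\in\{0,1\}$ there are real $c\ne0$ and $\gamma$ such that
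\begin{equation}\label{eq:phi}
 \vp_a(x,\la)=c\la^{-\nu-1}\bigl(\sin(\la(x-a)+\gamma)+o(e^{|x-a||\myIm\la|})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Property \eqref{eq:U} is preserved when intervals are concatenated. It does not depend on the choice of $r$, which affects $Y_u$ by a factor $I+O(1/\la)$. So it suffices to prove it locally.

On a short interval without poles, $-y''+qy=0$ has a positive solution, and $q=v'+v^2$ with $v=y'/y\in L_{2,\bR}$. As in~\cite{HP}, the choice $r=v$ gives the Dirac system
\[
 Y'=\bigl((\la-p)J+Q\bigr)Y,\qquad Q=\begin{pmatrix}v&p\\p&-v\end{pmatrix}.
\]
The substitution $Y=\exp(-J\int_{x_1}^xp)Y_1$ turns it into $Y_1'=(\la J+Q_1)Y_1$ with a symmetric traceless $Q_1\in L_2$. The transfer matrix of such a system equals $e^{\la dJ}+\int_{-d}^dK(t)e^{i\la t}dt$ with $K\in L_2$ \cite[Section~2]{AHM}. This proves \eqref{eq:U} away from the poles.

Near a pole of order $\nu$, apply the transformation generated by $\theta$ at $\la_0=0$. By Proposition~\ref{pro:local}, it lowers the order by one, and $\om\in W_2^1$ across the pole. By Lemma~\ref{lem:DT}(c),
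\[
 \cU=\bigl(e^{-\om(x_2)J}+O(1/\la)\bigr)\,\tilde\cU\,\bigl(e^{\om(x_1)J}+O(1/\la)\bigr).
\]
Since $\tilde p=p-\om'$, \eqref{eq:U} follows by induction on $\nu$.

The same induction gives, for $x\ne a$ close to $a$,
\[
 Y_{\vp_a}(x)=c\la^{-\nu-1}\bigl(e^{(\la(x-a)+\gamma(x))J}+o(e^{|x-a||\myIm\la|})\bigr)(0,1)^\rt.
\]
Indeed, $Y_{\vp_a}(a)=(0,1/\la)^\rt$ for $\nu=0$, and the inductive step is the last claim of Proposition~\ref{pro:local}. Propagating to the endpoints by $\cU^{\pm1}$ yields \eqref{eq:phi}.
\end{proof}

\begin{proposition}\label{pro:direct}
For every $T\in\cT$ we have $\sd(T)\in\SD$. With $h=\int_0^1p$ and the corresponding enumeration, $\la_n\dot\Delta(\la_n)=(-1)^n+\ell_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:asy}, the functions $\la\Delta(\la)-\sin(\la-h)$ and $C(1,\la)-\cos(\la-h)$ belong to $\cR_1$. By Rouch\'e's theorem, for large $n$ the function $\Delta$ has $2n$ zeros inside the circle
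\[
 \mathscr C_n=\{\la\mid|\la-h|=\pi(n+\tfrac12)\},
\]
and its large zeros are simple and equal to $\pi n+h+o(1)$. The properties of $\cR_1$ now give, in turn, $\sin(\la_n-h)\in\ell_2$, $\la_n\dot\Delta(\la_n)=(-1)^n+\ell_2$ and $C(1,\la_n)=(-1)^n+\ell_2$. This proves (i) and (ii). Property (iii) holds because $S$ and $C$ are real.
\end{proof}

The function $\Delta$ is real, of exponential type and bounded on $\bR$. Such a function is a constant multiple of the principal value of the product over its zeros \cite[Lecture~17]{Le}. Hence
\begin{equation}\label{eq:prod}
 \Delta(\la)=\mathrm{const}\cdot\prod_{n\ge1}\frac{(\la_n-\la)(\la-\la_{-n})}{(\pi n)^2}.
\end{equation}
The Weyl solution $\Phi=C-MS$ satisfies $\Phi(1)=0$ and $\Phi^{[1]}(1)=-1/\Delta$. So if $x$ is not a pole, Lemma~\ref{lem:asy} gives, on the circles $\mathscr C_n$,
\begin{equation}\label{eq:est}
 1/\Delta=O(|\la|e^{-|\myIm\la|}),\quad Y_S(x)=O(|\la|^{-1}e^{x|\myIm\la|}),\quad Y_\Phi(x)=O(e^{-x|\myIm\la|}).
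\end{equation}

\section{Reconstruction of the pencil: Existence}\label{sec:exist}

We shall obtain the required pencil by one Darboux transformation from a pencil satisfying~(A). The latter is provided by the following result.

\begin{proposition}[{\cite[Theorem~2.7 and formula~(5.1)]{HP}}]\label{pro:HP}
Let $\la_n^0=\pi n+h+\ell_2$, $n\in\bZ^*$, be real, non-zero and strictly increasing, and let $\al_n^0=1+\ell_2$ be positive. Then these are the eigenvalues and norming constants of a regular pencil with potentials $p$ and $q=v'+v^2$, for some $p,v\in L_{2,\bR}(0,1)$.
\end{proposition}

In this section $p$, $q$, $S$ and $C$ refer to such a pencil, and we take $r=v$, $g=0$. Let $\Lambda$ be a real matrix with a real cyclic vector $\bb$. Let $\Omega_0$ be real and symmetric with $\Lambda\Omega_0=\Omega_0\Lambda^\rt$. Then
\begin{equation}\label{eq:seed}
 \by=S(x,\Lambda)\bb,\qquad\Omega(x)=\Omega_0+\int_0^x\bigl(\Lambda\by\by^\rt+\by\by^\rt\Lambda^\rt-2p\,\by\by^\rt\bigr)
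\end{equation}
is a seed on $[0,1]$. From $W(C,S)=1$ we get
\begin{equation}\label{eq:b}
 \bb=C(x,\Lambda)\by^{[1]}(x)-C^{[1]}(x,\Lambda)\by(x).
\end{equation}

\begin{lemma}\label{lem:count}
The matrix $\Sigma=\Lambda\Omega+\by^{[1]}\by^\rt$ is symmetric. Let $\Sigma(0)$ have $n_0$ negative eigenvalues, and let $\Sigma(1)$ have $n_1$ non-positive ones. Then
\[
 \sum_{0<x<1}\dim\ker Z(x)\le n_0-n_1.
\]
In particular, $\tau$ has finitely many zeros.
\end{lemma}

\begin{proof}
Symmetry follows from \eqref{eq:Om}, and differentiation gives
\[
 \Sigma'=\Lambda\by(\Lambda\by)^\rt+\by^{[1]}(\by^{[1]})^\rt\ge0.
\]
We claim that $\Sigma$ is strictly increasing. Let $L$ be the space of vectors $\bc$ with $\bc^\rt\Lambda\by=\bc^\rt\by^{[1]}=0$ on a given interval. Differentiating these relations gives $\bc^\rt\Lambda\by^{[1]}=\bc^\rt\Lambda^2\by=0$, so $\Lambda^\rt L\subset L$. Since $g=0$, we have $C^{[1]}(x,0)=0$, and $C^{[1]}(x,\la)/\la$ is entire. Now \eqref{eq:b} shows that $\bc^\rt\Lambda^j\bb=0$ for all $\bc\in L$ and $j\ge0$. Thus $L=\{0\}$, which proves the claim.

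So the ordered eigenvalues of $\Sigma$ are continuous and strictly increasing. Exactly $n_0-n_1$ of them vanish in $(0,1)$, each once. Finally, if $Z\bc=0$, then $|\by^\rt\bc|^2=\myIm\bar\bc^\rt Z\bc=0$. Hence $\Omega\bc=0$ and $\Sigma\bc=0$.
\end{proof}

The next lemma is the central step. It identifies the singularities produced by the zeros of $\tau$.

\begin{lemma}\label{lem:key}
At every $a\in(0,1)$, the transformation with the seed \eqref{eq:seed} gives an equation with matching of some order $\nu\le\dim\ker Z(a)$. Moreover, $\tau=(x-a)^{\nu(\nu+1)}\tau_1$, where $\tau_1\in W_2^1$ near $a$ and $\tau_1(a)\ne0$.
\end{lemma}

\begin{proof}
We use induction on $d=\dim\ker Z(a)$, for all seeds \eqref{eq:seed} at once. The case $d=0$ is Lemma~\ref{lem:DT}. Let $d\ge1$, and fix a non-zero $\bc\in\ker Z(a)$.

\underline{Step~1.} We show that the function
\[
 \bc^\rt\bk_S(a,\la)=S(a,\la)\,\bc^\rt(\la-\Lambda)^{-1}\hat\by(a)-\hat S(a,\la)\,\bc^\rt(\la-\Lambda)^{-1}\by(a)
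\]
does not vanish identically. Suppose that it does. The function $S(a,\cdot)$ has infinitely many zeros, and $\hat S(a,\cdot)\ne0$ at them. So the second rational function vanishes identically, and then so does the first. Hence $\bc^\rt\Lambda^j\by(a)=\bc^\rt\Lambda^j\by^{[1]}(a)=0$ for all $j$. By \eqref{eq:b} and cyclicity, $\bc=0$, a contradiction.

\underline{Step~2.} Choose a real $\la_0$, not an eigenvalue of $\Lambda$, such that $\bk_0=\bk_S(\cdot,\la_0)$ satisfies $\bc^\rt\bk_0(a)\ne0$. Form the seed \eqref{eq:seed} from $\Lambda\oplus\la_0$, the cyclic vector $\bb\oplus1$, and $\Omega_0\oplus1$, and mark its objects with a plus. By \eqref{eq:Om},
\[
 Z^+=\begin{pmatrix}Z&\bk_0\\ \bk_0^\rt&1+k_{00}\end{pmatrix},\qquad k_{00}=\bigl(W(\dot S,S)+iS^2\bigr)\big|_{\la=\la_0}.
\]
If $(\bc_1,c_0)\in\ker Z^+(a)$, then multiplying the first block row by $\bc^\rt$ gives $c_0=0$. Thus $\ker Z^+(a)$ is isomorphic to $\{\bc_1\in\ker Z(a)\mid\bk_0^\rt(a)\bc_1=0\}$ and has dimension $d-1$. By induction, the lemma holds for the enlarged seed, with an order $\nu^+\le d-1$.

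\underline{Step~3.} By Lemma~\ref{lem:count}, $\tau\tau^+\ne0$ on a punctured neighbourhood of $a$. There we apply to the equation \eqref{eq:pq} the elementary transformation generated by $y=\tilde S+(\la-\la_0)\tilde C$ at $\la_0$. By Lemma~\ref{lem:DT}(b),
\[
 \zeta=1+k_{00}-\bk_0^\rt Z^{-1}\bk_0=\tau^+/\tau,\qquad k(\tilde u,y_0)=k(u,S(\cdot,\la_0))-\bk_0^\rt Z^{-1}\bk_u.
\]
Inverting $Z^+$ by blocks in \eqref{eq:DT}, we find that $u^+=(\zeta\tilde u-y_0k(\tilde u,y_0))/|\zeta|$. So this elementary transformation maps $\tilde u$ to $u^+$.

By Lemma~\ref{lem:inv}, its inverse is, up to sign, generated by $y^*=-(\la-\la_0)C^+$, and $\zeta^*=-\tau/\tau^+$. The solution $y^*$ satisfies the matching condition of the plus equation. Its coefficients with respect to a standard pair are Wronskians, so they are real and analytic near $\la_0$. They do not both vanish at $\la_0$, because $y_0^*$ is non-trivial. Proposition~\ref{pro:local} now shows that the equation \eqref{eq:pq} with its matching has an order $\nu\le\nu^++1\le d$, and that $\tau=-\zeta^*\tau^+$ has the stated form.
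\end{proof}

\begin{proof}[Proof of existence and of the bound in Theorem~\ref{thm:main}]
Let $\sd\in\SD$. A real shift of $\la$ preserves $\SD$. It also preserves $\cT$, by \eqref{eq:scal}, and translates the spectral data. So we may assume that $\kappa=\kappa(0)$.

Choose $m$ so large that the $\la_n$ with $|n|>m$ are real, simple and increasing, and $\sgn\la_n=\sgn M_n=\sgn n$. For these $n$ put $\la_n^0=\la_n$ and $\al_n^0=\la_n/M_n$. For $0<|n|\le m$ put $\al_n^0=1$, and choose non-zero real $\la_n^0$, different from all $\la_j$, so that the whole sequence increases. Proposition~\ref{pro:HP} gives a regular pencil with Weyl function $M^0$ and residues $M_n^0=\la_n^0/\al_n^0$.

Fix a basis of the $2m$-dimensional space of real polynomials modulo $\prod_{0<|n|\le m}(\la-\la_n)$. Let $\Lambda_1$ be the matrix of multiplication by $\la$, and let $\bb_1$ represent the polynomial $1$. Let $\Gamma_1$ be the matrix of the bilinear form $\sum\res f_1f_2M$, summed over the distinct $\la_n$ with $|n|\le m$. Then $\Gamma_1$ and $\Gamma_1\Lambda_1$ are real and symmetric. The matrix $\Gamma_1$ is invertible because the principal parts have exact orders. By the residue theorem, $\bb_1^\rt\Gamma_1(\la-\Lambda_1)^{-1}\bb_1$ is the sum of these principal parts. With $n$ running over $0<|n|\le m$, put
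\begin{equation}\label{eq:real}
 \Lambda=\Lambda_1\oplus\diag(\la_n^0),\quad\bb=\bb_1\oplus(1,\dots,1)^\rt,\quad\Gamma=\Gamma_1\oplus\diag(-M_n^0),\quad\Omega_0=\Gamma^{-1}.
\end{equation}
The vector $\bb$ is cyclic. With $M_*=\bb^\rt\Gamma(\la-\Lambda)^{-1}\bb$, the function $M^0+M_*$ has exactly the prescribed principal parts.

Consider the seed \eqref{eq:seed} at the endpoints. Clearly $\tau(0)\ne0$. At $x=1$ we have $\by(1)=\by_1\oplus0$, where $\by_1=S(1,\Lambda_1)\bb_1$. The matrix $S(1,\Lambda_1)$ is invertible, so $\by_1$ is cyclic for $\Lambda_1$. The second diagonal block of $\Omega(1)$ is zero: its diagonal entries vanish by \eqref{eq:Mn}, and the others by \eqref{eq:Om}. Therefore
\[
 Z(1)=\begin{pmatrix}*&X\\X^\rt&0\end{pmatrix}.
\]
By \eqref{eq:Om}, the columns of the square matrix $X$ are $S^{[1]}(1,\la_n^0)(\Lambda_1-\la_n^0)^{-1}\by_1$. They are linearly independent, since otherwise a non-zero polynomial in $\Lambda_1$ of degree less than $2m$ would annihilate $\by_1$. Hence $\tau(1)\ne0$, and the first diagonal block of $Z(1)^{-1}$ is zero. It follows that $\by^\rt Z^{-1}(\la-\Lambda)^{-1}\by=0$ at $x=1$. By \eqref{eq:DT}, $u(1)=0$ then implies $\tilde u(1)=0$.

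By Lemmas~\ref{lem:count} and~\ref{lem:key}, the transformation produces a pencil $\tilde T\in\cT$ whose poles are the zeros of $\tau$. The transform of $C-M^0S$ vanishes at $1$. Lemma~\ref{lem:DT}(d) at $x=0$ then shows that the Weyl function of $\tilde T$ is $M^0+M_*+\mathrm{const}$. Thus $\sd(\tilde T)=\sd$.

Finally, $\Sigma(0)=\Lambda\Gamma^{-1}$ is congruent to $\Gamma\Lambda$, so $n_0=\kappa(0)+2m$. The second diagonal block of $\Sigma(1)$ is zero, so $n_1\ge2m$. The two lemmas give $\sum_j\nu_j\le\kappa$.
\end{proof}

\section{Reconstruction of the pencil: Uniqueness}\label{sec:uniq}

For regular pencils uniqueness is known~\cite{BG}. The usual argument by Liouville's theorem extends to $\cT$ thanks to Lemma~\ref{lem:asy}.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $T$ and $\tilde T$ have the same spectral data. Then $M-\tilde M$ is entire. Also $h\equiv\tilde h\pmod\pi$, so \eqref{eq:est} holds for both pencils on the same circles. Let $I$ be the interval $(0,1)$ with the poles of both pencils removed. For $x\in I$, the function
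\[
 \Phi\tilde S-S\tilde\Phi=C\tilde S-S\tilde C-(M-\tilde M)S\tilde S
\]
is entire and is $O(1/\la)$ on the circles. Hence it is zero, and $\Phi/S=\tilde\Phi/\tilde S$. Since $(\Phi/S)'=-S^{-2}$, we get $S^2=\tilde S^2$. As these functions are entire in $\la$, we have $\tilde S(x,\cdot)=\ve(x)S(x,\cdot)$ with a sign $\ve$ that is locally constant on $I$.

So $S$ solves both equations on $I$ for all $\la$, which gives $p=\tilde p$ and $q=\tilde q$ on $I$. The poles and their orders coincide, because $(x-a)^{-2}$ has no square integrable primitive near $a$. By \eqref{eq:U}, both $\la S$ and $\la\tilde S$ equal $\sin(\la x-\int_0^xp)+o(1)$ for real $\la\to\infty$. Thus $\ve=1$, $S=\tilde S$ and $\Phi=\tilde\Phi$. These solutions span the solution spaces for all $\la$ outside the spectrum, so the matching conditions coincide too.
\end{proof}

\section{Reconstruction of the pencil: Regularity}\label{sec:reg}

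Let $T$ have order $\nu\ge0$ at $a$, and put
\[
 G_a=\vp_a(0,\cdot),\qquad E_a=\vp_a^{[1]}(0,\cdot),\qquad H_a=\vp_a(1,\cdot).
\]
These functions are real and entire, and $G_a$, $E_a$ have no common zeros. From $\vp_a=G_aC+E_aS$ we get
\begin{equation}\label{eq:couple}
 H_a/\Delta-G_aM=E_a.
\end{equation}
Since $0<a<1$, the sequence $\sin(a\la_n-\gamma)$ does not tend to zero for any $\gamma$. So \eqref{eq:phi} shows that
\begin{equation}\label{eq:nonzero}
 G_a(\la_n)\ne0\quad\text{for infinitely many }n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
By \eqref{eq:couple} and \eqref{eq:phi}, $(AG_a,AH_a)\in\cN_a$ for every polynomial $A$ of degree less than $\nu$. Conversely, let $(G,H)\in\cN_a$ and $E=H/\Delta-GM$. The entire function
\[
 GE_a-G_aE=(GH_a-G_aH)/\Delta
\]
is $O(|\la|^{-\nu-2})$ on the circles $\mathscr C_n$, so it vanishes. Hence $A=G/G_a$ is entire and $H=AH_a$. By \eqref{eq:phi}, $A=O(|\la|^{\nu-1})$ on large circles that keep away from the zeros of the sine. So $A$ is a polynomial of degree less than $\nu$, and $A=0$ if $\nu=0$. Thus $\dim\cN_a=\nu$. The second claim follows from Theorem~\ref{thm:main}.
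\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}\textup{(i)}]
Let $\sd=\sd(T)$, let $\la_n$ be a real simple eigenvalue, and let $t\in\bR\setminus\{0,-1/M_n\}$. Apply the transformation generated by $y=S+t(\la-\la_n)C$ at $\la_n$. Here
\begin{equation}\label{eq:zt}
 \zeta=t+\bigl(W(\dot S,S)+iS^2\bigr)\big|_{\la=\la_n},\qquad\zeta(0)=t,\qquad\zeta(1)=t+1/M_n.
\end{equation}
By Lemma~\ref{lem:frob}, $S(\cdot,\la_n)$ has finitely many zeros. So Proposition~\ref{pro:local} shows that the result is a pencil. By Lemma~\ref{lem:DT}(d) at both endpoints, its Weyl function is $M+t^{-1}(\la-\la_n)^{-1}+\mathrm{const}$. Thus $M_n$ is replaced by $M_n+1/t$, and the other data are unchanged.

The order can change only at the poles of $T$ and at the zeros of $S(\cdot,\la_n)$. At such a point $a$, the coefficient $B$ of Proposition~\ref{pro:local} is given by
\[
 (2\nu+1)B=W(y,\vp_a)=-G_a+t(\la-\la_n)E_a.
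\]
It has a multiple zero at $\la_n$ for at most one $t$. Hence no order increases when $|t|$ is large. If $a$ is a pole, we can choose $n$ by \eqref{eq:nonzero} so that $B(\la_n)\ne0$, and then the order at $a$ drops. After at most $\sum_j\nu_j\le\kappa$ such steps the pencil is regular.
\end{proof}

\begin{example}\label{ex:one}
Take $\la_j=\pi j$ for all $j\in\bZ^*$, $\al_j=1$ for $j\ne n$, and a real $\al_n\ne0$. For $\al_n\ne1$ these data arise from $p=q=0$ by the transformation just described, with $1/\al_n=1+1/(\pi nt)$. The function \eqref{eq:zt} can vanish only at the points $k/|n|$, where it equals $t+k/(\pi n|n|)$. So the data belong to a regular pencil if and only if
\[
 \al_n\ne-\frac{k}{|n|-k},\qquad k=1,\dots,|n|-1.
\]
For the $k$-th excluded value there is exactly one pole, of order $1$, at $k/|n|$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:types}\textup{(ii)}]
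\emph{Upper bound.} Let $a$ be a pole of order $\nu$, and suppose that $\Pi$ is definitizing with $\deg\Pi\le2\nu-1$. Then $\Pi G_aH_a/\Delta=O(|\la|^{-2})$ on the circles $\mathscr C_n$, so the sum of its residues is zero. By \eqref{eq:couple}, these are the residues of $G_a^2\Pi M$. They are non-negative, and by \eqref{eq:nonzero} some are positive. This contradiction shows that $\nu\le\mu$.

\emph{Lower bound.} Let $\mu\ge1$. Take a pencil of the given type, with $\Delta$, $M$, $h$ and $\la_n$ as in Proposition~\ref{pro:direct}. Choose a large $N$ such that $N-1-\mu$ is positive and even, and the following holds. For $|n|\ge N$, the eigenvalues are real and simple, $|\la_n-\pi n-h|<\pi/4$ and $\sgn M_n=\sgn n$. All other real eigenvalues lie in $(\la_{-N},\la_N)$.

Call an interval between consecutive real eigenvalues a gap. Call a gap \emph{odd} if $M$ has opposite signs near its two ends. All gaps outside $[\la_{-N},\la_N]$ are odd. Suppose that this segment contains $d$ distinct eigenvalues and $l$ odd gaps. Let $\Pi$ be a real polynomial with the following zeros:
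\begin{itemize}
\item each non-real eigenvalue, with its multiplicity;
\item each real eigenvalue, with its multiplicity lowered by one;
\item one point in each gap that is not odd.
\end{itemize}
Its degree is $(2N-d)+(d-1-l)=2N-1-l$. The function $\Pi M$ has only real simple poles, and it has opposite signs near the ends of every gap. So all its residues have the same sign, and $\Pi$ or $-\Pi$ is definitizing. Therefore $l$ is even and $l\le2(N-1-\mu)$.

Hence there is a real monic polynomial of degree $2(N-1-\mu)$ with one simple zero in each of these $l$ gaps, whose other zeros are neither real nor eigenvalues. Write it as $P_1P_2$, with real monic factors of the even degree $N-1-\mu$. The functions
\[
 G_0=\sin\Bigl(\frac{\la-h}2+\frac\pi4\Bigr),\qquad H_0=\cos\Bigl(\frac{\la-h}2+\frac\pi4\Bigr)
\]
satisfy $2G_0H_0=\cos(\la-h)$, and each has $N$ zeros with $|\la-h|<\pi N$. Let $Q_1$ and $Q_2$ be the monic polynomials with these zeros, and put
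\[
 G=G_0P_1/Q_1,\qquad H=H_0P_2/Q_2,\qquad F=\frac{H}{G\Delta}.
\]
The functions $G$ and $H$ are real, entire and $O(|\la|^{-\mu-1}e^{|\myIm\la|/2})$. They do not vanish at the eigenvalues, and $H(\la_n)/G(\la_n)=(-1)^n+\ell_2$. By Proposition~\ref{pro:direct}, the principal parts of $F$ at the eigenvalues form an element $\sd'$ of $\SD$.

The product $GH$ has one simple zero in each odd gap and no other real zeros. So $F$ has opposite signs near the ends of a gap exactly when $M$ has. Moreover, $F$ and $M$ have poles of equal order at every eigenvalue, and their signs agree near $\la_n$ for large $n$. Passing from gap to gap, we see that their signs agree near every real eigenvalue. Thus $\sd'$ has the given type.

For the data $\sd'$, the pairs $(\la^jG,\la^jH)$ with $0\le j<\mu$ belong to $\cN_{1/2}$. By Theorem~\ref{thm:poles}, the corresponding pencil has order at least $\mu$ at $1/2$.
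\end{proof}

\section{Reconstruction algorithm and complex data}\label{sec:alg}

Given $\sd\in\SD$, the proofs above recover the pencil as follows:
\begin{enumerate}
\item replace finitely many of the data by positive ones, as in Section~\ref{sec:exist};
\item reconstruct the corresponding regular pencil by the algorithm of~\cite{HP};
\item form the matrices \eqref{eq:real}, the seed \eqref{eq:seed} and the determinant $\tau=\det(\Omega+i\by\by^\rt)$;
\item find the poles as the zeros of $\tau$, a pole of order $\nu$ being a zero of order $\nu(\nu+1)$;
\item compute the potentials from \eqref{eq:pq} and the matching conditions from \eqref{eq:DT}.
\end{enumerate}
In particular, the condition of Theorem~\ref{thm:poles} can be tested with a determinant of finite size.

We conclude by showing that the symmetry condition (iii) is essential for existence, even if complex potentials and other kinds of singularities are admitted. Fix $\delta\in(0,\frac12)$ and put
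\[
 F(\la)=\int_0^{2\delta}\Bigl(1-\frac t{2\delta}\Bigr)e^{i\la t}\,dt=\frac i\la+\frac{1-e^{2i\delta\la}}{2\delta\la^2}.
\]
Then $\myIm F\ne0$ on $\bR\setminus\{0\}$. The data $\la_n=\pi n$, $M_n=-\pi nF(-\pi n)/F(\pi n)$ satisfy (i) and (ii).

Suppose that they belong to an equation with the following property at just one point $x\in[\delta,1-\delta]$: the transfer matrices for $(u,u^{[1]})$ over $[0,x]$ and $[x,1]$ are entire, have determinant one, and obey \eqref{eq:U} with some complex constants in place of $\int p$. Then \eqref{eq:est} holds at $x$. Put
\[
 G=e^{-i\la x}F(\la),\qquad H=-e^{i\la(1-x)}F(-\la),\qquad\Delta_0=\la^{-1}\sin\la.
\]
We have $G=O(|\la|^{-1}e^{x|\myIm\la|})$ and $H=O(|\la|^{-1}e^{(1-x)|\myIm\la|})$, and $GM-H/\Delta_0$ is entire. So $u=G\Phi+HS/\Delta_0$ is an entire solution. By \eqref{eq:est} and Liouville's theorem, $u(x,\cdot)=0$ and $u^{[1]}(x,\cdot)$ is constant. Hence $G=W(u,S)$ is a constant multiple of $S(x,\cdot)$. This is impossible: for real $\la\to\infty$ we have $|\la G(\la)|\to1$, while $|\la S(x,\la)|=|\sin(\la x-c)|+o(1)$ has no limit.

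Thus complex data with the correct asymptotics can be obstructed at every point of an interval of length arbitrarily close to $1$. For symmetric data, Theorem~\ref{thm:main} confines the obstruction to at most $\kappa$ points.

\end{document}
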